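\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tors}{\operatorname{tors}}

\title{Curves with many isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed point on a curve over a number field is isolated if it moves neither in a pencil nor along an abelian variety of positive rank. A curve of genus $g\geq 2$ has finitely many isolated points, and its rational points are among them. We show that the number of isolated points behaves quite differently from the number of rational points. It admits no bound in terms of the genus and the Mordell--Weil rank: one curve of genus $2$ has arbitrarily many isolated points over number fields where its Jacobian has rank $0$. It can also be exponential in the genus: for every $g\geq 3$, infinitely many curves of genus $g$ over $\Q$ have at least $\binom{3g+5}{g-1}=(27/4+o(1))^g$ isolated points.
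\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve of genus $g\geq 2$ over a number field $k$, with Jacobian $J$. The set $C(k)$ is finite by Faltings's theorem, and one would like to know which invariants of $C$ control its size. The following theorem, which answers a question of Mazur, shows that two are enough.

\begin{thm}[Dimitrov, Gao, Habegger \cite{DGH}, K\"uhne \cite{Kuhne}]\label{thm:DGHK}
There is a constant $c(g)$, depending only on $g$, such that $\#C(k)\leq c(g)^{1+\rho}$, where $\rho$ is the rank of $J(k)$.
\end{thm}

In degree $d>1$ there may be infinitely many points, since a point can move in a linear system or in a family of divisors indexed by an abelian variety of positive rank. A closed point which does neither is called \textbf{isolated}; see $\S2.2$. Bourdon, Ejder, Liu, Odumodu, and Viray \cite[Theorem 4.2]{BELOV} deduced from work of Faltings that $C$ has only finitely many isolated points, all degrees taken together. Thus the set of isolated points is a natural enlargement of $C(k)$, and the same questions of uniformity apply to it.

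These questions are discussed by Viray and Vogt \cite{VV}. They bound, in terms of $g$ and $\rho$, the number of isolated points lying outside the Ueno locus, that is, those which do not move along any abelian variety of positive dimension, whatever its rank. This leaves the following.

\begin{question}
Is the number of isolated points on $C$ bounded in terms of $g$ and $\rho$?
\end{question}

We show that the answer is no, even for a single curve and even in rank $0$.

\begin{thm}\label{thm:rank}
There exist a curve $C$ of genus $2$ over $\Q(\sqrt{-7})$, a constant $c$, and finite extensions $k_1\subseteq k_2\subseteq\cdots$ of $\Q(\sqrt{-7})$ with $[k_n:\Q]\leq 2^n$, such that for every $n$:
\begin{enumerate}
\item The Jacobian of $C$ has rank $0$ over $k_n$.
\item The curve $C_{k_n}$ has at least $4^{n-1}-c$ isolated points of degree $2$.
\end{enumerate}
\end{thm}

\noindent In particular, a bound in terms of $g$, $\rho$, and $[k:\Q]$ would have to grow at least quadratically with $[k:\Q]$.

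One may instead fix the field and let the genus grow. Over a fixed number field, every construction of curves with many rational points known to us produces $O(g)$ points; see \cite{CHM} for examples. Viray and Vogt \cite{VV} raise the possibility that in genus at least $3$, the record for isolated points is larger than the record for rational points.

\begin{question}
How many isolated points can a curve of genus $g$ over $\Q$ have? Is the number bounded by a polynomial in $g$?
\end{question}

Our second result shows that no polynomial suffices.

\begin{thm}\label{thm:main}
Let $g\geq 3$. There are infinitely many curves $C/\Q$ of genus $g$, pairwise non-isomorphic over $\overline{\Q}$, with the following property. For every integer $d$ with $g/2\leq d\leq g-1$, the curve $C$ has at least
\[
\binom{g+2d+7}{2g+6}
\]
isolated points of degree $d$, each with Galois group $S_d$.
\end{thm}

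\noindent For $d=g-1$ this number is $\binom{3g+5}{g-1}$, which is $(27/4+o(1))^g$ by Stirling's formula. It equals $680$ in genus $4$ and $4845$ in genus $5$, and it exceeds $7\cdot 10^7$ in genus $10$.

The points of Theorem \ref{thm:main} have degree at least $g/2$. Exponential growth persists when the degree is restricted to any fixed fraction of the genus.

\begin{thm}\label{thm:small}
Let $0<\alpha<1$. For every sufficiently large square $g$, there are infinitely many curves of genus $g$ over $\Q$, pairwise non-isomorphic over $\overline{\Q}$, with at least $2^{\alpha^2g/10}$ isolated points of degree at most $\alpha g$.
\end{thm}

The curve of Theorem \ref{thm:rank} has Jacobian isogenous to $E\times E$, where $E$ is an elliptic curve with complex multiplication (CM) whose torsion grows along a tower of fields while its rank remains $0$. The curves of Theorems \ref{thm:main} and \ref{thm:small} are made to pass through linearly many rational points of a surface. There are exponentially many ways to impose some of these points on a special linear system until a single divisor is left, and we show that the residual part of that divisor is one closed point.

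We do not determine whether the number of isolated points is bounded in terms of $g$ and $k$. A positive answer would include the uniform boundedness of rational points.

\subsection{Related Work.} The closest earlier work is the survey \cite{VV}, which considers uniform bounds, records, and averages for the number of isolated points. Bounds outside the Ueno locus rest on the uniform Mordell--Lang theorem of Gao, Ge, and K\"uhne \cite{GGK}. Passing a curve through general rational points of a surface is a standard way to produce rational points; Caporaso, Harris, and Mazur \cite[\S5]{CHM} use it for curves of bidegree $(2,g+1)$ on $\PP^1\times\PP^1$. Liu and Lorenzini \cite{LL} construct curves having a point with prescribed residue field.

The tower in Theorem \ref{thm:rank} is familiar from the Iwasawa theory of CM elliptic curves. The vanishing of ranks in such towers is studied by Coates and Li \cite{CoatesLi}, and we claim no novelty for Proposition \ref{prop:torsion}. We include a short direct proof of the statement we need.

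\subsection{Outline.} Definitions and standard tools are collected in $\S2$, and Theorem \ref{thm:rank} is proved in $\S3$. In $\S4$ we show how closed points on a generic pointed curve specialize to isolated points over $\Q$. This is applied to trigonal curves in $\S5$ to prove Theorem \ref{thm:main}, and to curves of bidegree $(a,a)$ in $\S6$ to prove Theorem \ref{thm:small}.

\section{Background and Notation}

\subsection{Conventions} All fields have characteristic $0$. A curve is smooth, projective, and geometrically integral. We identify a closed point with the corresponding prime divisor, and its Galois group is that of the Galois closure of its residue field. For a divisor $D$ on $C$, we write $h^0(D)=\dim H^0(C,\OO_C(D))$. Linear equivalence is denoted by $\sim$.

\subsection{Isolated Points} Let $C$ be a curve of genus $g\geq2$ over a number field $k$, and let $W_d\subseteq\Pic^d_C$ be the locus of effective classes. Following \cite{BELOV}, a closed point $x$ of degree $d$ is \textbf{$\PP^1$-parameterized} if $h^0(x)\geq 2$. It is \textbf{AV-parameterized} if $[x]+A\subseteq W_d$ for some abelian subvariety $A\subseteq J$, defined over $k$, with $A(k)$ infinite. It is \textbf{isolated} if it is neither.

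\begin{lem}\label{lem:isolated}
A closed point $x$ with $h^0(x)=1$ is isolated in each of the following cases:
\begin{enumerate}
\item $J(k)$ is finite.
\item $J$ is simple over $k$ and $\deg(x)<g$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, $J$ has no abelian subvariety of positive rank. In the second, the only candidate is $J$ itself, and $\dim W_d\leq d<\dim J$.
\end{proof}

\subsection{Generic Points} Let $C$ be a curve over a field $F_0$, and let $F$ be the function field of $C^n$. The projections define points $p_1,\dots,p_n\in C(F)$, which we call \textbf{independent generic points} of $C$.

\begin{lem}\label{lem:generic}
Let $p_1,\dots,p_n$ be independent generic points of $C$.
\begin{enumerate}
\item Let $V$ be an $F_0$-space of sections of a line bundle on $C$, and let $m_1,\dots,m_n\geq0$. The elements of $V\otimes F$ vanishing on $\sum m_ip_i$ form a space of dimension $\max(0,\dim V-\sum m_i)$.
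\item If $C$ has positive genus and $\sum m_ip_i\sim\sum m_i'p_i$, then $m_i=m_i'$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic $0$, the Wronskian of a basis of $V$ is nonzero. Hence the orders of vanishing of $V$ at a generic point are $0,1,\dots,\dim V-1$, which is (1) for $n=1$. The general case follows by induction, since $p_n$ is generic over $F_0(p_1,\dots,p_{n-1})$.

In (2), the morphism $C^n\to J$ given by $(q_i)\mapsto\sum(m_i-m_i')q_i$ vanishes at the generic point, hence identically. If $m_i\neq m_i'$, it is non-constant in the $i$th variable, because multiplication by $m_i-m_i'$ is an isogeny of $J$.
\end{proof}

\subsection{Monodromy} We use three classical results. The first is Hilbert's irreducibility theorem \cite[Ch.~9]{Serre}.

\begin{thm}[Hilbert]\label{thm:Hilbert}
Let $U$ be a nonempty open subset of an affine space over $\Q$, and let $U'\to U$ be a connected finite \'etale Galois cover with group $G$. The points $u\in U(\Q)$ with decomposition group $G$ are Zariski dense in $U$.
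\end{thm}

The second summarizes Picard--Lefschetz theory for surfaces \cite[Ch.~2--3]{Voisin}.

\begin{thm}[Lefschetz]\label{thm:Lefschetz}
Let $C$ be a smooth member of a very ample linear system on a smooth complex projective surface $S$. Let $\Gamma$ be the monodromy group of the family of all smooth members, acting on $H_1(C,\Z)$. The kernel of $H_1(C,\Z)\to H_1(S,\Z)$ is generated by the vanishing cycles, and any two of these are conjugate under $\Gamma$ up to sign. For each vanishing cycle $\gamma$, the group $\Gamma$ contains the transvection $v\mapsto v+\langle v,\gamma\rangle\gamma$.
\end{thm}

The third is the uniform position theorem \cite[Ch.~III, \S1]{ACGH}.

\begin{thm}[Harris]\label{thm:Harris}
Let $C\subseteq\PP^r$, $r\geq 2$, be a nondegenerate curve over an algebraically closed field. The Galois group of the generic hyperplane section of $C$ is the full symmetric group on its points.
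\end{thm}

\section{Proof of Theorem \ref{thm:rank}}

Put $K=\Q(\sqrt{-7})$ and $\pi=(1+\sqrt{-7})/2$, and let $\pp=(\pi)$ and $\qq=(\sqrt{-7})$. The ring $\OO_K$ is a principal ideal domain with units $\pm1$, and $2\OO_K=\pp\overline{\pp}$. Let $E=X_0(49)$, the elliptic curve
\[
y^2+xy=x^3-x^2-2x-1.
\]
Over $K$, it has good reduction away from $\qq$ and endomorphism ring $\OO_K$. We normalize so that $\beta\in\OO_K$ acts on invariant differentials by multiplication by $\beta$. The group $E[\pp^n]$ is cyclic of order $2^n$, so the field
\[
k_n=K(E[\pp^n])
\]
has Galois group over $K$ contained in $(\Z/2^n\Z)^\times$. In particular, $[k_n:\Q]\leq 2^n$.

Consider the finite Galois $2$-extensions of $K$ which are unramified outside $\{\pp,\qq\}$ and have ramification index at most $2$ at $\qq$. This family is closed under compositum, since tame inertia groups are cyclic. Let $\Omega$ be its union.

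\begin{prop}\label{prop:torsion}
The field $\Omega$ contains every $k_n$, and $E(\Omega)$ is a torsion group.
\end{prop}

We establish two lemmas in $\S3.1$, prove the proposition in $\S3.2$, and pass to a curve of genus $2$ in $\S3.3$.

\subsection{Preliminary Results}

\begin{lem}\label{lem:abelian}
The extension $\Omega/K$ is abelian.
\end{lem}

\begin{proof}
Let $G=\Gal(\Omega/K)$, and let $D$ be a decomposition group at $\qq$. Suppose $D\neq G$. As $G$ is a pro-$2$ group, $D$ lies in an open subgroup of index $2$. Thus there is a quadratic extension $K(\sqrt{\beta})$, unramified outside $\pp$, in which $\qq$ splits. We may take $\beta\in\{-1,-\pi,\pi\}$.

We have $\pi\equiv4\pmod{\qq}$, and neither $-1$ nor $-4$ is a square in $\F_7$. This rules out $\beta=-1$ and $\beta=-\pi$. In $K_{\overline{\pp}}=\Q_2$, the element $\overline{\pi}$ has valuation $1$, so $\pi=1-\overline{\pi}\equiv3\pmod 4$. Hence $K(\sqrt{\pi})$ is ramified at $\overline{\pp}$, which rules out $\beta=\pi$.

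Therefore $G=D$. Its inertia subgroup is normal of order at most $2$, hence central, and the quotient is procyclic. It follows that $G$ is abelian.
\end{proof}

\begin{lem}\label{lem:divisible}
We have $k_n\subseteq\Omega$ for all $n$. If $Q\in E(\overline{K})$ and $\pi^nQ\in E(\Omega)$, then $Q\in E(\Omega)$.
\end{lem}

\begin{proof}
At a prime of good reduction not dividing $\pp$, the endomorphism $\pi^n$ is finite \'etale on the smooth proper model of $E$, since it acts on differentials by a unit. In particular, the $2$-extension $k_n/K$ is unramified outside $\{\pp,\qq\}$. By \cite[Theorem 6]{SerreTate}, inertia at $\qq$ acts on the $2$-adic Tate module of $E$ through the roots of unity of $K$, that is, through $\{\pm1\}$. Hence $k_n\subseteq\Omega$. Since $-1$ acts nontrivially on $E[\pp^2]$, the criterion of N\'eron--Ogg--Shafarevich shows that $E$ has good reduction everywhere over $k_2$.

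Now let $P=\pi^nQ$. Choose a finite Galois extension $k/K$ with $k_2\subseteq k\subseteq\Omega$ and $P\in E(k)$. Let $k'$ be generated over $k$ by all the preimages of $P$ under $\pi^n$. Then $k'/k$ is unramified outside $\pp$, and it is Galois with group contained in the $2$-group $(\Z/2^n\Z)\rtimes(\Z/2^n\Z)^\times$. Each conjugate of $k'$ over $K$ is likewise a Galois $2$-extension of $k$ unramified outside $\pp$. The Galois closure of $k'$ over $K$ is therefore contained in $\Omega$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:torsion}}
The first claim is part of Lemma \ref{lem:divisible}. For the second, we use the commutator argument of Sah's lemma. Let $P\in E(k)$, where $k\subseteq\Omega$ is finite over $K$. Since $E(k)_{\tors}$ is finite, some $\tau\in\Gal(\Omega/k)$ acts on $E[\pp^\infty]$ by a scalar $u\in\Z_2^\times$ with $u\neq1$. Put $t=\ord_2(u-1)$.

Let $n>t$. Choose an integer $a\equiv u\pmod{2^n}$ and a point $Q$ with $\pi^nQ=P$. By Lemma \ref{lem:divisible}, we have $Q\in E(\Omega)$. For each $\gamma\in\Gal(\Omega/k)$, the point $(\gamma-1)Q$ lies in $E[\pp^n]$. Setting $T=(\tau-1)Q$ and using Lemma \ref{lem:abelian}, we find
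\[
(a-1)(\gamma-1)Q=(\tau-1)(\gamma-1)Q=(\gamma-1)T.
\]
Thus $(a-1)Q-T\in E(k)$, and applying $\pi^n$ gives $(a-1)P\in\pi^nE(k)$. As $\ord_{\pp}(a-1)=t$, the image of $P$ in the finitely generated free $\OO_K$-module $E(k)/E(k)_{\tors}$ is divisible by $\pi^{n-t}$. This holds for every $n>t$, so $P$ is torsion. \qed

\subsection{The Curve of Genus 2}
We use the following form of \cite[Proposition 3]{HLP}. Let $E_1,E_2$ be elliptic curves over $K$, and let $\psi:E_1[2]\to E_2[2]$ be an isomorphism of Galois modules which is not induced by an isomorphism $E_1\to E_2$ over $\overline{K}$. Then the quotient of $E_1\times E_2$ by the graph of $\psi$ is $K$-isomorphic to the Jacobian of a curve of genus $2$ over $K$.

All points of $E[2]=E[\pp]\oplus E[\overline{\pp}]$ are $K$-rational, and the automorphisms $\pm1$ of $E$ act trivially on $E[2]$. So we may take $E_1=E_2=E$, with $\psi$ any automorphism of $E[2]$ other than the identity. We obtain a curve $C/K$ of genus $2$ and a $K$-isogeny $E\times E\to J$ of degree $4$.

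By Proposition \ref{prop:torsion}, the group $J(\Omega)$ is torsion. This proves (1). It also shows that the difference of any two points of $C(\Omega)$ is torsion. A curve of genus at least $2$ contains only finitely many torsion points of its Jacobian \cite{Raynaud}, so $C(\Omega)$ is finite, say of cardinality $N$.

The group $J(k_n)$ contains the image of $E[\pp^n]\times E[\pp^n]$, so $\#J(k_n)\geq 4^{n-1}$. For each nonzero $z\in J(k_n)$, Riemann--Roch shows that the class $K_C+z$ contains exactly one effective divisor $D_z$, where $K_C$ is the canonical class. By uniqueness, $D_z$ is defined over $k_n$. The divisors $D_z$ are distinct, and at most $N(N+1)/2$ of them are sums of two $k_n$-rational points. Each of the others is a closed point of degree $2$ with $h^0=1$, and is isolated by Lemma \ref{lem:isolated}(1). This proves (2) with $c=1+N(N+1)/2$. \qed

\section{Specialization}

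Let $S$ be a smooth projective surface over $\Q$ which is $\Q$-birational to $\PP^2$. Let $L$ be a very ample divisor on $S$ such that the smooth members of $|L|$ have genus $g\geq2$, and put $n=\dim|L|$. Let $B\subseteq|L|$ be the open set of smooth members, and let
\[
U=\{(C,p_1,\dots,p_n): C\in B,\ p_i\in C\}.
\]
This is a smooth, geometrically integral variety of dimension $2n$. Put $F_0=\Q(B)$ and $F=\Q(U)$. The generic point of $U$ consists of the generic member $C/F_0$ of $|L|$, together with independent generic points $p_1,\dots,p_n\in C(F)$. We call $C_F$ the \textbf{generic pointed curve} of $(S,L)$. The following proposition reduces Theorems \ref{thm:main} and \ref{thm:small} to statements about this curve.

\begin{prop}\label{prop:specialize}
Let $x_1,\dots,x_M$ be distinct closed points of $C_F$ with $h^0(x_j)=1$ and $\deg(x_j)<g$. There are infinitely many curves of genus $g$ over $\Q$, pairwise non-isomorphic over $\overline{\Q}$, each having $M$ distinct isolated points with the same degrees and Galois groups as $x_1,\dots,x_M$.
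\end{prop}

\subsection{The Parameter Space}

\begin{lem}\label{lem:rational}
The variety $U$ is rational over $\Q$.
\end{lem}

\begin{proof}
The image of $H^0(S,L)\otimes F_0$ in $H^0(C,L|_C)$ has dimension $n$. By Lemma \ref{lem:generic}(1), the only member of $|L|$ through $p_1,\dots,p_n$ is $C$. Thus $F$ is generated over $\Q$ by the coordinates of the points $p_i\in S(F)$. Since $F$ has transcendence degree $2n$, the map $U\to S^n$ is birational.
\end{proof}

\begin{lem}\label{lem:monodromy}
Let $J$ be the Jacobian of $C_F$. The absolute Galois group of $F$ acts irreducibly on $J[3]$, and the moduli map $U\to M_g$ is non-constant.
\end{lem}

\begin{proof}
The map $U\to B$ is smooth and proper with connected fibers. Hence $\pi_1(U_0(\C))$ surjects onto $\pi_1(B(\C))$ for every nonempty Zariski open $U_0\subseteq U$, and it suffices to work with the group $\Gamma$ of Theorem \ref{thm:Lefschetz}, acting on the homology of a complex fiber $C_0$. As $S$ is rational, $H_1(S(\C),\Z)=0$, so the vanishing cycles generate $H_1(C_0,\Z)$.

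Let $V\subseteq H_1(C_0,\F_3)$ be a nonzero $\Gamma$-stable subspace. The intersection form is unimodular, so $\langle v,\gamma\rangle\neq0$ for some $v\in V$ and some vanishing cycle $\gamma$. Applying the corresponding transvection shows that $\gamma\in V$. Then $V$ contains every vanishing cycle, and so is the whole space.

Finally, the transvection attached to a nonzero vanishing cycle has infinite order on $H_1(C_0,\Z)$. An isotrivial family of curves of genus at least $2$ has finite monodromy, so our family is not isotrivial.
\end{proof}

\subsection{Proof of Proposition \ref{prop:specialize}}
Let $F'/F$ be the finite Galois extension generated by $J[3]$ and the geometric points of all the $x_j$. By Lemma \ref{lem:rational} and upper semicontinuity of $h^0$, there is a nonempty open $U_0\subseteq U$, isomorphic to an open subset of $\mathbb{A}^{2n}_{\Q}$, such that:
\begin{enumerate}
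\item The normalization of $U_0$ in $F'$ is \'etale over $U_0$.
\item The closures of the $x_j$ in the universal curve are pairwise disjoint and finite \'etale over $U_0$.
\item For every $u\in U_0$, the fibers $x_{j,u}$ of these closures satisfy $h^0(x_{j,u})=1$.
\end{enumerate}
By Theorem \ref{thm:Hilbert}, the points $u\in U_0(\Q)$ with decomposition group $\Gal(F'/F)$ are Zariski dense. For such a point $u$, the $x_{j,u}$ are distinct closed points of $C_u$, with the same degrees and Galois groups as the $x_j$. Moreover, the Galois module $J_u[3]$ is irreducible by Lemma \ref{lem:monodromy}, so $J_u$ is simple over $\Q$. Each $x_{j,u}$ is therefore isolated by Lemma \ref{lem:isolated}(2). Since the moduli map is non-constant, a Zariski dense subset of $U_0$ has infinite image in $M_g$. \qed

\section{Proof of Theorem \ref{thm:main}}

We apply Proposition \ref{prop:specialize} to trigonal curves. The relevant divisors are constructed in $\S5.1$, shown to be closed points in $\S5.2$, and counted in $\S5.3$.

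\subsection{Residual Divisors}
Fix $g\geq3$. Let $\delta\in\{0,1\}$ be congruent to $g$ modulo $2$, and put $b=(g+2+3\delta)/2$. Let $S\to\PP^1$ be the Hirzebruch surface over $\Q$ having a section $\sigma$ with $\sigma^2=-\delta$; thus $S$ is $\PP^1\times\PP^1$ or the blowup of $\PP^2$ at a rational point. Let $f$ be the class of a fiber. We recall from \cite[\S V.2]{Hartshorne} that $K_S\sim-2\sigma-(2+\delta)f$, that $u\sigma+vf$ is very ample when $u>0$ and $v>u\delta$, and that
\begin{equation}\label{eq:coh}
H^i(S,u\sigma+vf)\cong\bigoplus_{j=0}^{u}H^i\bigl(\PP^1,\OO(v-j\delta)\bigr)\qquad\text{for }u\geq0.
\end{equation}
The divisor $L=3\sigma+bf$ is very ample. By adjunction, its smooth members have genus $2b-2-3\delta=g$, and \eqref{eq:coh} gives
\[
n=\dim|L|=4b+3-6\delta=2g+7.
\]
Let $C_F$, with its points $p_1,\dots,p_n$, be the generic pointed curve of $(S,L)$.

Fix $d$ with $g/2\leq d\leq g-1$, and put
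\[
e=d-\frac{g-\delta}{2},\qquad r=2d+1-g,\qquad H=\sigma+ef.
\]
Then $\delta\leq e\leq b-2-\delta$ and $r=2e+1-\delta$. A direct computation using \eqref{eq:coh} gives
\begin{equation}\label{eq:numbers}
H\cdot L=r+d,\qquad \dim H^0(S,H)=r+1,\qquad \dim H^0(S,H-f)=r-1.
\end{equation}

\begin{lem}\label{lem:restriction}
The following hold over any extension of $\Q$.
\begin{enumerate}
\item For $C\in|L|$, the restriction $H^0(S,H)\to H^0(C,H|_C)$ is bijective.
\item For $R\in|H|$, the restriction $H^0(S,L)\to H^0(R,L|_R)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^0(S,H-L)=0$ since $(H-L)\cdot f<0$. By Serre duality, $H^1(S,H-L)$ is dual to $H^1(S,(b-e-2-\delta)f)$, which vanishes by \eqref{eq:coh}. This proves (1). For (2), note that $L-H=2\sigma+(b-e)f$ and $b-e\geq2+\delta$, so $H^1(S,L-H)=0$ by \eqref{eq:coh}.
\end{proof}

Let $m=(m_1,\dots,m_n)$ be a tuple of nonnegative integers with sum $r$. By Lemmas \ref{lem:generic}(1) and \ref{lem:restriction}(1), there is a unique $R_m\in|H|(F)$ whose restriction to $C_F$ contains $\sum m_ip_i$. Write
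\[
R_m|_{C_F}=\sum m_ip_i+x_m.
\]
By the same lemmas and \eqref{eq:numbers}, $x_m$ is an effective $F$-rational divisor with
\begin{equation}\label{eq:rigid}
\deg(x_m)=d,\qquad h^0(x_m)=1.
\end{equation}

\subsection{Irreducibility}

\begin{lem}\label{lem:section}
The divisor $R_m$ is a section of $S\to\PP^1$.
\end{lem}

\begin{proof}
We may work over $\overline{F}$. Since $H\cdot f=1$, the divisor $R_m$ is the sum of a section and some fibers. Suppose $R_m=R'+f_0$, with $R'$ effective and $f_0$ a fiber. As the $p_i$ are independent generic points, they lie in distinct fibers and none is a ramification point of $C\to\PP^1$. Hence $f_0$ contains at most one $p_i$, and it meets $C$ transversally there. It follows that $R'|_C\geq\sum m_i'p_i$ for some $m_i'\geq0$ with $\sum m_i'\geq r-1$. But $R'\in|H-f|$ does not contain $C$, and $\dim H^0(S,H-f)=r-1$. This contradicts Lemma \ref{lem:generic}(1).
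\end{proof}

\begin{prop}\label{prop:irreducible}
The divisor $x_m$ is a closed point of $C_F$ with Galois group $S_d$.
\end{prop}

\begin{proof}
The idea is to choose $R_m$ first and the curve afterwards. Renumber so that $m_i>0$ exactly for $i\leq s$. Let $Z$ be the variety of tuples $(R,q_1,\dots,q_s)$, where $R\in|H|$ is a section of $S\to\PP^1$ and $q_1,\dots,q_s$ are distinct points of $R$. It is integral of dimension $r+s$.

Since $R\cong\PP^1$ and $\deg(L|_R)=r+d$, Lemma \ref{lem:restriction}(2) shows that vanishing on the divisor $\sum_{i\leq s} m_iq_i$ of $R$ imposes $r$ independent conditions on $|L|$. The members of $|L|$ satisfying these conditions thus form a $\PP^{n-r}$-bundle over $Z$. Restrict to the open subset where the member $C'$ is smooth, and adjoin $n-s$ further points $q_{s+1},\dots,q_n\in C'$. Call the resulting variety $Y$.

Local intersection numbers of two smooth curves on $S$ can be computed on either curve, so by Lemma \ref{lem:section} the tuple $(R_m,C,p_1,\dots,p_n)$ is an $F$-point of $Y$. In particular $Y$ is nonempty, and it is integral of dimension
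\[
(r+s)+(n-r)+(n-s)=2n.
\]
Our $F$-point maps to the generic point of $U$, so its residue field is $F$, of transcendence degree $2n$. It is therefore the generic point of $Y$, and $F=\Q(Y)$.

Let $F_1=\Q(Z)$, and identify $R_m$ with $\PP^1_{F_1}$. Consider the linear map which restricts a section of $L$ vanishing on $\sum m_ip_i$ to $R_m$, and then divides by an equation of that divisor. By Lemma \ref{lem:restriction}(2), it surjects onto the space of binary forms of degree $d$. So it induces a dominant linear projection $\PP^{n-r}_{F_1}\dashrightarrow\PP^d_{F_1}$, and we obtain fields
\[
F_1\subseteq F_2=F_1(\PP^d)\subseteq F_3=F_1(\PP^{n-r})\subseteq F.
\]
By construction, the residual intersection of $C$ and $R_m$ is the zero locus of the generic binary form of degree $d$, which is separable with Galois group $S_d$ over $F_2$. Now $F_3/F_2$ is purely transcendental, and $F$ is the function field of the geometrically integral $F_3$-variety $C^{n-s}$. Hence $F_2$ is algebraically closed in $F$, and the Galois group over $F$ is still $S_d$.
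\end{proof}

\subsection{Counting}
If $x_m=x_{m'}$, then $\sum m_ip_i\sim\sum m_i'p_i$, and so $m=m'$ by Lemma \ref{lem:generic}(2). The number of tuples $m$ with sum $r$ is
\[
\binom{n+r-1}{n-1}=\binom{g+2d+7}{2g+6}.
\]
By \eqref{eq:rigid} and Proposition \ref{prop:irreducible}, the points $x_m$ satisfy the hypotheses of Proposition \ref{prop:specialize}. Applying that proposition to all the $x_m$, for all $d$ with $g/2\leq d\leq g-1$ at once, proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:small}}

Write $g=(a-1)^2$ with $a\geq 3$, and take $S=\PP^1\times\PP^1$ with $L$ of bidegree $(a,a)$. The smooth members of $|L|$ have genus $g$, and $n=(a+1)^2-1$. Let $C_F$ be the generic pointed curve of $(S,L)$.

\begin{prop}\label{prop:bidegree}
Let $1\leq s\leq a-2$, and put $r=(s+1)^2-1$. Then $C_F$ has at least $\binom{n}{r}$ closed points $x$ with $h^0(x)=1$ and
\[
\deg(x)=2as-r=g-(a-s-1)^2.
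\]
\end{prop}

\begin{proof}
Let $H$ have bidegree $(s,s)$. By the K\"unneth formula, $H^0(S,H-L)=H^1(S,H-L)=0$. Hence $h^0(H|_C)=r+1$, and $H|_C$ embeds $C$ in $\PP^r$ as a nondegenerate curve of degree $2as$. For each subset $I\subseteq\{1,\dots,n\}$ of size $r$, Lemma \ref{lem:generic}(1) gives a unique hyperplane $\Lambda_I$ through the points $p_i$ with $i\in I$. Its intersection with $C$ is $\sum_{i\in I}p_i+x_I$, where $\deg(x_I)=2as-r$ and $h^0(x_I)=1$. The divisors $x_I$ are distinct by Lemma \ref{lem:generic}(2).

To see that $x_I$ is a closed point, we may replace $F_0$ by its algebraic closure. The field $F_0(p_i:i\in I)$ has transcendence degree $r$ over $F_0$ and is finite over $F_0(\Lambda_I)$. Thus $\Lambda_I$ is a generic hyperplane, and by Theorem \ref{thm:Harris} its intersection with $C$ consists of $2as$ distinct points with Galois group $S_{2as}$ over $F_0(\Lambda_I)$. The subgroup fixing the $p_i$ with $i\in I$ is transitive on the remaining points. So $x_I$ is a closed point over $F_0(p_i:i\in I)$. This field is algebraically closed in $F$, so $x_I$ remains a closed point over $F$.
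\end{proof}

Now let $s=\lfloor\alpha a/3\rfloor$. For $a$ sufficiently large in terms of $\alpha$, we have $1\leq s\leq a-2$ and
\[
2as-r\leq\frac{2\alpha a^2}{3}\leq\alpha g,\qquad
\frac{\alpha^2g}{10}\leq\frac{\alpha^2a^2}{9}-1\leq r\leq\frac n2.
\]
The points of Proposition \ref{prop:bidegree} then have degree at most $\alpha g<g$, and their number is at least
\[
\binom nr\geq\Bigl(\frac nr\Bigr)^r\geq2^r\geq2^{\alpha^2g/10}.
\]
Theorem \ref{thm:small} follows from Proposition \ref{prop:specialize}. \qed

\end{document}
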